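\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\xt}{{\tilde x}}
\newcommand{\yt}{{\tilde y}}

\begin{document}

\title[Discrete KP and Ruijsenaars-Schneider hierarchies]{A short proof of
the correspondence between the discrete KP and rational Ruijsenaars-Schneider
hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iliev proved that the generic monic polynomial $\tau$-functions of the discrete
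Kadomtsev-Petviashvili hierarchy are exactly the polynomials whose zeros follow
the rational Ruijsenaars-Schneider flows. We give a short, self-contained
proof. Hamilton's equations for positions and momenta, in all the times at
once, come from differentiating two product formulas in the spectral
parameter. The converse, together with the determinant formula for $\tau$,
comes from one commutation relation.
\end{abstract}

\maketitle

\section{Introduction}

The study of poles of solutions to soliton equations as systems of particles
began with Airault, McKean and Moser \cite{AMM}, who found the Calogero-Moser
system in the rational solutions of the KdV equation. Krichever \cite{K}
treated the Kadomtsev-Petviashvili (KP) equation, and Shiota \cite{Sh} matched
every flow of the KP hierarchy with a higher Calogero-Moser Hamiltonian. When
the space variable is discrete, the particles obey the equations of
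Ruijsenaars and Schneider \cite{RS}; see Krichever and Zabrodin \cite{KZ}.

The discrete counterpart of Shiota's theorem is due to Iliev \cite{I}, and is
stated below as Theorem~\ref{th3.1}. His proof that the zeros of $\tau$ satisfy
Hamilton's equations starts from pole expansions of the wave function and of
its adjoint. A residue computation gives the equations for the positions. Those
for the momenta need in addition the second-order equations of motion, a Lax
pair, and a matrix identity that has to be checked entry by entry. Prokofev and
Zabrodin extended the result to trigonometric and elliptic solutions
\cite{PZ1,PZ2}, again with a separate and longer computation for the momenta.
The converse in \cite{I} rests on Wilson's description of the adelic
Grassmannian \cite{W}, on Shiota's formula \cite{Sh}, and on a theorem of Haine
and Iliev \cite{HI} that turns continuous $\tau$-functions into discrete ones.

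In this note we prove the same theorem without these computations and without
these three results. We evaluate the linear equation of the first flow at the
zeros of $\tau$ and of its Miwa shift. This gives two product formulas. We then
apply a derivation that annihilates every Miwa-shifted function, and obtain
one identity of covectors whose components are all of Hamilton's equations.
For the converse we check directly, from a rank one relation, that a
determinant is a $\tau$-function. Apart from the definitions, the proof uses
only linear algebra, the implicit function theorem and uniqueness for ordinary
differential equations.

Several ingredients have a history. The product formulas are a form of the
B\"acklund transformation behind the discrete-time Ruijsenaars-Schneider model
of Nijhoff, Ragnisco and Kuznetsov \cite{NRK}. The closest earlier work is
\cite{PZ1}. There the Hamiltonian equations are first obtained by the method of
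\cite{I}, and afterwards, in Section~5, a self-dual form of the equations of
motion is derived and shown to encode the higher flows. In \cite{PZ2} the Miwa
shift of the center of mass appears as the generating function of the
Hamiltonians. The idea of differentiating a B\"acklund transformation in its
parameter underlies the spectrality property of Kuznetsov and Sklyanin
\cite{KS} and Zullo's description of such transformations as Hamiltonian flows
\cite{Zu}. Our formula for the wave function is the discrete version of
Wilson's \cite{W}; see \cite{GK} for rank one conditions in general, and
\cite{Sa} for related dressing computations. The last step of the converse,
which compares initial data, is as in \cite{I}. What we believe to be new is
the direct passage from the product formulas to the full Hamiltonian
hierarchy, and the resulting elementary proof of the equivalence.

Section~\ref{se2} fixes the definitions. Section~\ref{se3} states the theorem
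and the determinant formula, and Section~\ref{se4} proves both.

\section{The discrete KP hierarchy and its wave functions}\label{se2}

We use the normalizations of \cite{HI,I}. Let $t=(t_1,t_2,\dots)$ and
$\pd_k=\pd/\pd t_k$. Functions are complex valued. Only finitely many $t_k$ are
nonzero at a time, and the words ``smooth'' and ``neighborhood'' refer to each
finite-dimensional coordinate subspace.

Put $Tf(n)=f(n+1)$ and $\De=T-1$. Pseudo-difference operators are formal sums
$P=\sum_{j\le d}p_j(n)\De^j$, multiplied according to
\[
\De^j\cdot f(n)=\sum_{i\ge0}\binom{j}{i}(\De^if)(n+j-i)\,\De^{j-i}.
\]
All coefficients below are rational in $n$, so an identity valid at the
integers (away from poles) holds identically in $n$. We write $P_+$ and $P_-$
for the parts of $P$ with $j\ge0$ and $j<0$. The formal adjoint $P\mapsto P^*$
reverses products, fixes functions, and sends $\De$ to $\De^*=T^{-1}-1$.

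The discrete KP hierarchy is the system
\begin{equation}\label{2.1}
\pd_kL=[(L^k)_+,L],\qquad L=\De+a_0+a_1\De^{-1}+\cdots,\qquad k\ge1.
\end{equation}
A wave operator is an operator $W=1+w_1\De^{-1}+w_2\De^{-2}+\cdots$ such that
\begin{equation}\label{2.2}
\pd_kW=-(L^k)_-W\quad(k\geq 1),\qquad\text{where }L=W\De W^{-1}.
\end{equation}
These equations imply \eqref{2.1}. Let
\[
E=(1+z)^n\exp\Big(\sum_{k\ge1}t_kz^k\Big),
\]
so that $\De E=zE$, $\pd_kE=z^kE$ and $\De^*E^{-1}=zE^{-1}$. An operator $P$ is
determined by the formal series $PE=(\sum p_jz^j)E$. The wave function and the
adjoint wave function are
\[
w=WE,\qquad w^*=\big(W^{-1}(n-1)\big)^*E^{-1}.
\]
For a smooth function $f(t)$ define the Miwa shifts
\[
f^{\pm}=f\big(t\pm[z^{-1}]\big)
=\exp\Big(\pm\sum_{k\ge1}\frac{z^{-k}}{k}\pd_k\Big)f,
\qquad [z^{-1}]=\Big(\frac1z,\frac1{2z^2},\dots\Big).
\]
They are formal power series in $z^{-1}$. The two shifts extend to mutually
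inverse automorphisms of the ring of Laurent series in $z^{-1}$ with smooth
coefficients, and they commute with each $\pd_k$. We call $\tau(n;t)$ a
\emph{$\tau$-function} if there is a wave operator $W$ with
\begin{equation}\label{2.3}
w=\frac{\tau^-}{\tau}\,E,\qquad w^*=\frac{\tau^+}{\tau}\,E^{-1}.
\end{equation}

We need two immediate consequences of the definitions. First, any operator
$W=1+w_1\De^{-1}+\cdots$ satisfies $\pd_kw=\big((\pd_kW)W^{-1}+L^k\big)w$, and
$(\pd_kW)W^{-1}$ contains only negative powers of $\De$. Hence the $k$-th
equation in \eqref{2.2} holds if and only if
\begin{equation}\label{2.4}
\pd_kw=B_kw\quad\text{for some operator $B_k$ polynomial in $\De$},
\end{equation}
and in that case $B_k=(L^k)_+$. Second, differentiating the definition of
$f^+$ in $z$ shows that
\begin{equation}\label{2.5}
\cD f^+=0,\qquad\text{where }\quad
\cD=\frac{\pd}{\pd z}+\sum_{k\ge1}z^{-k-1}\pd_k .
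\end{equation}
Note that $\cD$ is a derivation of the above ring of Laurent series.

\section{Polynomial $\tau$-functions and the motion of their zeros}\label{se3}

The phase space is
\[
\Omega=\{(x,y)\in\C^{N}\times\C^N:\ x_i-x_j\notin\{0,1\}\text{ for }i\ne j\}.
\]
On $\Omega$ we consider the $N\times N$ matrices $X=\diag(x_1,\dots,x_N)$ and
\begin{equation}\label{3.1}
Y_{ij}=\delta_{ij}+\frac{e^{-y_i}}{x_i-x_j-1}
\prod_{s\ne i}\frac{x_i-x_s+1}{x_i-x_s},
\end{equation}
and the Ruijsenaars-Schneider Hamiltonians $H_k=\tr(Y^k)$.

\begin{Theorem}[{Iliev \cite[Theorem 3.1]{I}}]\label{th3.1}
Suppose that $x_1(t),\dots,x_N(t)$ are smooth near $t=0$, with
$x_i-x_j\notin\{0,1\}$ for $i\ne j$ and $\pd_1x_i\ne0$ for all $i$. Choose
smooth functions $y_i(t)$ with
\begin{equation}\label{3.2}
e^{-y_i}=-\pd_1x_i\prod_{s\ne i}\frac{x_i-x_s}{x_i-x_s+1}.
\end{equation}
The following two statements are equivalent.
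\begin{itemize}
\item[(i)] The polynomial $\tau(n;t)=\prod_{i=1}^N(n-x_i(t))$ is a
$\tau$-function of the discrete KP hierarchy.
\item[(ii)] For all $k\ge1$ and $1\le i\le N$,
\begin{equation}\label{3.3}
\pd_kx_i=(-1)^k\frac{\pd H_k}{\pd y_i},\qquad
\pd_ky_i=-(-1)^k\frac{\pd H_k}{\pd x_i}.
\end{equation}
\end{itemize}
\end{Theorem}

The proof also yields the explicit formula of \cite{I}, which is the link
between these $\tau$-functions and the bispectral problem studied in \cite{HI}.

\begin{Corollary}\label{co3.2}
If (i) or (ii) holds, and $X^0$, $Y^0$ are the values of $X$, $Y$ at $t=0$,
then near $t=0$
\begin{equation}\label{3.4}
\tau(n;t)=\det\Big(nI-X^0+\sum_{k\ge1}kt_k(I-Y^0)(-Y^0)^{k-1}\Big).
\end{equation}
\end{Corollary}

\section{Proof of Theorem \ref{th3.1}}\label{se4}

We proceed in three steps. We first solve a linear problem on $\Omega$, in
which the times play no role. For (i)$\Rightarrow$(ii) we show that $\tau^+$
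solves this problem, and we apply $\cD$. For (ii)$\Rightarrow$(i) we show that
the determinant in \eqref{3.4} is a $\tau$-function and compare initial data.

Throughout, scalars stand for multiples of $I$, and
\[
\la=1+z,\qquad Z=I-Y,\qquad
R=(\la-Z)^{-1}=\sum_{k\ge0}(-Y)^kz^{-k-1}.
\]
Let $\be$ be the row vector $(1,\dots,1)$, and let $v$ be the column vector
with the nonzero entries
\[
v_i=-e^{-y_i}\prod_{s\ne i}\frac{x_i-x_s+1}{x_i-x_s}.
\]
Then \eqref{3.2} says that $\pd_1x_i=v_i$, and \eqref{3.1} says that
$Z_{ij}=v_i/(x_i-x_j-1)$. The latter is equivalent to
\begin{equation}\label{4.1}
XZ-ZX-Z=v\be .
\end{equation}

\medskip\noindent\emph{A linear problem on the phase space.}
Given $(x,y)\in\Omega$, we look for a monic polynomial $p(n)$ of degree $N$,
with coefficients in $\C((z^{-1}))$, such that
\begin{equation}\label{4.2}
\la\,p(x_i)=e^{-y_i}p(x_i+1),\qquad i=1,\dots,N.
\end{equation}
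Put $q(n)=\prod_s(n-x_s)$. By partial fractions, there is a unique row vector
$b$ with
\[
p(n)=q(n)\Big(1-\sum_j\frac{b_jv_j}{n-x_j}\Big).
\]
We have $p(x_i)=-b_iv_iq'(x_i)$ and $e^{-y_i}q(x_i+1)=-v_iq'(x_i)$, so
\eqref{4.2} reads $\la b_i=1+\sum_jb_jZ_{ji}$. Thus \eqref{4.2} has exactly one
solution, given by $b=\be R$.

Since $b_j=z^{-1}+O(z^{-2})$ and the zeros of $q$ are simple, we can solve for
the zeros of $p$ order by order in $z^{-1}$:
\[
p(n)=\prod_j(n-u_j),\qquad u_j=x_j+v_jz^{-1}+O(z^{-2}).
\]
The coefficients of the series $u_j$ are holomorphic on $\Omega$. Comparing the
coefficients of $n^{N-1}$ in the two expressions for $p$, and using \eqref{4.1}
and $RZ=ZR$, we find
\[
\sum_j(x_j-u_j)=-\be Rv=-\tr\big(R(XZ-ZX-Z)\big)=\tr(RZ)=\la\tr R-N.
\]
Let $d$ be the differential on $\Omega$, with $z$ held fixed. The last formula
gives
\begin{equation}\label{4.3}
\frac1\la\sum_j(dx_j-du_j)=\sum_{k\ge1}(-1)^kz^{-k-1}dH_k .
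\end{equation}
All the series $x_i-u_j$ and $x_i-u_j+1$ are invertible, because their leading
coefficients do not vanish on $\Omega$. So \eqref{4.2} can be written as
\begin{equation}\label{4.4}
e^{-y_i}=\la\prod_j\frac{x_i-u_j}{x_i-u_j+1},
\end{equation}
and its logarithmic differential is
\begin{equation}\label{4.5}
-dy_i=\sum_jA_{ij}(dx_i-du_j),\qquad
A_{ij}=\frac1{x_i-u_j}-\frac1{x_i-u_j+1}.
\end{equation}

\medskip\noindent\emph{The implication} (i)$\Rightarrow$(ii).
We denote $\pd_1$ by a dot. By \eqref{2.4} we have $\dot w=(\De+a_0)w$. The
coefficient of $\De^0$ in $LW=W\De$ gives $a_0(n)=w_1(n)-w_1(n+1)$, and
\eqref{2.3} gives $w_1=-\dot\tau/\tau$. Substituting $w=(\tau^-/\tau)E$ and
dividing by $w$, we obtain
\[
\la\,\frac{\tau^-(n+1)\,\tau(n)}{\tau(n+1)\,\tau^-(n)}
=\la+\frac{\dot\tau^-(n)}{\tau^-(n)}-\frac{\dot\tau(n+1)}{\tau(n+1)}.
\]
Clear the denominators and apply the shift $f\mapsto f^+$. The result is the
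polynomial identity in $n$
\begin{equation}\label{4.6}
\la\,\tau(n+1)\tau^+(n)
=\big(\la\tau(n)+\dot\tau(n)\big)\tau^+(n+1)-\tau(n)\dot\tau^+(n+1),
\end{equation}
where $\tau^+(n)=\prod_j(n-x_j^+)$.

Put $n=x_i$ in \eqref{4.6}. Since \eqref{3.2} says that
$e^{-y_i}=\dot\tau(x_i)/\tau(x_i+1)$, we see that $\tau^+$ satisfies
\eqref{4.2} at the point $(x(t),y(t))$. By uniqueness, $\tau^+=p$, and so
\[
x_j^+=u_j\big(x(t),y(t)\big).
\]
Next put $n=x_j^+-1$ in \eqref{4.6}. In terms of the functions
$r_j(t)=-\dot\tau(x_j)/\tau(x_j-1)$, this gives
\begin{equation}\label{4.7}
r_j^+=\la\,\frac{\tau(x_j^+)}{\tau(x_j^+-1)}
=\la\prod_i\frac{x_i-u_j}{x_i-u_j+1}.
\end{equation}

Now take logarithmic derivatives of \eqref{4.4} and \eqref{4.7} with respect to
$\cD$. We have $\cD\la=1$, while $u_j=x_j^+$ and $r_j^+$ are annihilated by
$\cD$, by \eqref{2.5}. Therefore
\begin{equation}\label{4.8}
-\cD y_i=\frac1\la+\sum_jA_{ij}\,\cD x_i,\qquad
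0=\frac1\la+\sum_iA_{ij}\,\cD x_i .
\end{equation}
Combining \eqref{4.5} and \eqref{4.8}, we get the following identity of
covectors at the point $(x(t),y(t))\in\Omega$:
\begin{align*}
\sum_i\big(\cD x_i\,dy_i-\cD y_i\,dx_i\big)
&=\sum_{i,j}A_{ij}\,\cD x_i\,(du_j-dx_i)
+\sum_i\Big(\frac1\la+\sum_jA_{ij}\,\cD x_i\Big)dx_i\\
&=\frac1\la\sum_idx_i+\sum_j\Big(\sum_iA_{ij}\,\cD x_i\Big)du_j\\
&=\frac1\la\sum_j(dx_j-du_j).
\end{align*}
The functions $x_i(t)$ and $y_i(t)$ do not depend on $z$. Hence, by
\eqref{4.3}, the coefficient of $z^{-k-1}$ in this identity is
\[
\sum_i\big(\pd_kx_i\,dy_i-\pd_ky_i\,dx_i\big)=(-1)^k\,dH_k ,
\]
which is \eqref{3.3}.

\medskip\noindent\emph{The implication} (ii)$\Rightarrow$(i).
From now on $X$, $Y$, $Z$, $R$ and $v$ denote their values at $t=0$. Put
\[
g_k(s)=ks(s-1)^{k-1},\qquad M(n)=n-X+\sum_{k\ge1}t_k\,g_k(Z),\qquad
\sigma=\det M.
\]
Thus $\sigma$ is the right-hand side of \eqref{3.4}. We claim that it is a
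$\tau$-function.

By \eqref{4.1} we have
\begin{equation}\label{4.9}
ZM(n)-M(n+1)Z=v\be .
\end{equation}
Since $\sum_kz^{-k}g_k(Z)/k=ZR$, the Miwa shifts of $M$ are $M^\pm=M\pm ZR$.
Together with \eqref{4.9} and $M(n+1)=M+1$, this gives
\[
M^-(\la-Z)=(\la-Z)M+v\be,\qquad (\la-Z)M^+=M(\la-Z)-v\be .
\]
Taking determinants, and using $\det(I+c\,\be)=1+\be c$ for a column $c$, we
get
\begin{equation}\label{4.10}
\frac{\sigma^-}{\sigma}=1+\be M^{-1}Rv,\qquad
\frac{\sigma^+}{\sigma}=1-\be RM^{-1}v .
\end{equation}
Accordingly, we define a column of operators $\Phi$ and a scalar operator $W$
by
\[
\Phi=M^{-1}(T-Z)^{-1}v,\qquad W=1+\be\Phi ,
\]
where $(T-Z)^{-1}=\sum_{j\ge0}(-Y)^j\De^{-j-1}$. Then
$w=WE=(\sigma^-/\sigma)E$, which is the first formula in \eqref{2.3}.

As an identity of operators, \eqref{4.9} reads
$M(n+1)(T-Z)=(T-Z)M(n)+v\be$. Multiplying it on the right by $\Phi$ gives
$M(n+1)(T-Z)\Phi=vW$, that is,
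\begin{equation}\label{4.11}
(T-Z)\Phi=M(n+1)^{-1}v\,W .
\end{equation}
Solving for $\Phi$ and substituting in $W-\be\Phi=1$, we obtain
\[
W^{-1}=1-\be\,(T-Z)^{-1}M(n+1)^{-1}v .
\]
Here the functions of $n$ stand to the right of the powers of $\De$. So, after
replacing $n$ by $n-1$ and taking the adjoint, we find
$w^*=(1-\be RM^{-1}v)E^{-1}$. By \eqref{4.10}, this is the second formula in
\eqref{2.3}.

It remains to verify \eqref{2.4}. Put $\varphi=\Phi E$, so that
$w=E+\be\varphi$. The operator $\pd_k-\De^k$ annihilates $E$, and hence also
$M\varphi=RvE$. Since $[\pd_k,M]=g_k(Z)$ and $[\De^k,M]=[\De^k,n]=g_k(T)$, it
follows that
\[
M(\pd_k-\De^k)\varphi=\big(g_k(T)-g_k(Z)\big)\varphi=h_k\,(T-Z)\varphi ,
\]
where $h_k=(g_k(T)-g_k(Z))/(T-Z)$ is a polynomial in the commuting operators
$T$ and $Z$. By \eqref{4.11}, $(T-Z)\varphi=M(n+1)^{-1}v\,w$. Therefore
\[
\pd_kw=\Big(\De^k+\be\,M(n)^{-1}h_k\,M(n+1)^{-1}v\Big)w .
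\]
The operator in parentheses is polynomial in $\De$. Thus \eqref{2.4} holds for
all $k$, and the claim is proved.

Finally, $\sigma$ is a monic polynomial in $n$ whose zeros at $t=0$ are the
distinct numbers $x_i(0)$. Near $t=0$ its zeros are therefore smooth functions
$\xt_i(t)$ with $\xt_i(0)=x_i(0)$. Since $X$ is diagonal,
\[
\sigma(n;t_1,0,0,\dots)=\det(n-X+t_1Z)=\prod_i\big(n-x_i(0)+t_1Z_{ii}\big)
+O(t_1^2),
\]
and so $\pd_1\xt_i(0)=-Z_{ii}=v_i=\pd_1x_i(0)$. Hence the $\xt_i$ satisfy the
hypotheses of the theorem near $t=0$, and the functions $\yt_i$ attached to
them by \eqref{3.2} can be chosen with $\yt_i(0)=y_i(0)$. By the implication
already proved, $(\xt,\yt)$ solves \eqref{3.3}.

If (ii) holds, then $(x,y)$ solves \eqref{3.3} with the same initial value.
Along each ray $s\mapsto st$, both solve the ordinary Hamiltonian system with
Hamiltonian $\sum_k(-1)^kt_kH_k$, so they coincide. Thus $\tau=\sigma$ near
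$t=0$. Conditions (i) and (ii) are local and invariant under translations of
$t$, so the same argument applies at every point where the $x_i$ satisfy the
hypotheses. This proves (i), and also Corollary~\ref{co3.2}. \qed

\begin{Remark}
The proof of (i)$\Rightarrow$(ii) uses condition (i) only through the bilinear
identity \eqref{4.6}. Under the hypotheses of Theorem~\ref{th3.1}, this single
identity is therefore equivalent to both (i) and (ii). Also, the proof that
$\sigma$ is a $\tau$-function uses only \eqref{4.1}. It applies to any matrices
$X$, $Z$, column $v$ and row $\be$ satisfying this relation, whether or not $X$
is diagonalizable.
\end{Remark}

\end{document}
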